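\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\ee{\varepsilon}
\def\rD{{\rm D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Obstructing robust chaos: folds and periodic windows in smooth planar maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piecewise-linear maps of the plane can be chaotic on open sets of parameter values. It has long been believed that smooth, invertible, area-contracting maps cannot. Here we prove this when chaos means exponential sensitivity: on a bounded unstable manifold, every arc of diameter $r$ reaches a fixed size within $O(\ln(1/r))$ iterations. This property is robust for the border-collision normal form. We show that every H\'enon map that has it, with any Jacobian $0<|b|<1$, is a limit of homoclinic tangencies and periodic windows at the same value of $b$. Also no $C^k$-open set of area-contracting embeddings of a disc has the property, for any $1\le k\le\infty$. We first construct uncountably many folds in the attractor. We then show that they cannot all keep their itineraries as a parameter is varied.
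\end{abstract}

\section{Introduction}

Chaos is called robust if it survives every small change of parameters. Banerjee, Yorke, and Grebogi \cite{BYG} identified it in the border-collision normal form
\begin{equation}
z\mapsto\begin{cases}A_Lz+(1,0)^{\sf T},&z_1\le0,\\ A_Rz+(1,0)^{\sf T},&z_1\ge0,\end{cases}
\qquad A_J=\begin{bmatrix}\tau_J&1\\-\delta_J&0\end{bmatrix}.
\label{eq:bcnf}
\end{equation}
Following ideas of Misiurewicz, Glendinning and Simpson \cite{GS} made this rigorous with a trapping region and an invariant expanding cone. Their motivation is that robust chaos separates piecewise-smooth systems from smooth ones. In one dimension this is a theorem, as periodic windows are dense \cite{KSS}. In the setting of \cite{GS}, invertible maps of the plane, the smooth half of the comparison has remained a conjecture \cite{BHGY}. The test case is the H\'enon family
\begin{equation}
H_{a,b}(x,y)=(1-ax^2+y,\;bx),\qquad 0<|b|<1.
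\label{eq:henon}
\end{equation}

In this paper we prove the smooth half for chaos with an exponential rate. The property we use holds robustly for \eqref{eq:bcnf}. For \eqref{eq:henon} we show that, wherever it holds, it is destroyed by arbitrarily small changes in $a$. We do not assume that $b$ is small, and we assume nothing about critical points.

For very small $b$, Benedicks and Carleson \cite{BC} constructed chaotic attractors, and Ures \cite{Ur} showed that these are approximated by homoclinic tangencies; see also \cite{BP}. Those arguments use the control of parameter derivatives that is built into the construction. Near the classical values $(1.4,0.3)$, Galias and Tucker \cite{GT} found sinks by computation.

For general surface maps, Pujals and Sambarino \cite{PS} proved that hyperbolicity or a tangency can be obtained by a $C^1$-small perturbation, and $C^1$-density of hyperbolicity has been announced \cite{Sh}. Such perturbations are not $C^2$-small and are unavailable within a given family. Dujardin and Lyubich \cite{DL} obtained dense tangencies in complex bifurcation loci, but these need not be real. Crovisier and Pujals \cite{CP} located critical points in closures of unstable manifolds under stronger dissipation.

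We state our results in \S\ref{sec:main}. In \S\ref{sec:orbits} we show that Cantor sets on the unstable manifold contain uniformly expanding orbits. In \S\ref{sec:caps} and \S\ref{sec:folds} we use area contraction to construct uncountably many folds. A fold that moves across a stable manifold creates a window, \S\ref{sec:sinks}. If no fold does this, then certain ratios of Lyapunov exponents are constant, \S\ref{sec:move}. We rule this out in \S\ref{sec:proofs}, and in \S\ref{sec:disc} we describe what is left open.

\section{Preliminaries and main results}
\label{sec:main}

\subsubsection*{Exponential sensitivity}

Let $U\subseteq\mathbb{R}^2$ be open and convex and let $f:U\to U$ be injective. A {\em saddle} $p$ is a hyperbolic periodic orbit with Lyapunov exponents $\chi^s(p)<0<\chi^u(p)$. A {\em sink} is a hyperbolic attracting periodic orbit.

\begin{definition}
The unstable manifold $W^u(p_0)$ of a saddle $p_0$ is {\em exponentially sensitive} if its closure $\Lambda$ is a compact subset of $U$ and there exist $\delta\in(0,1)$ and $C_0>0$ such that every arc $J\subset W^u(p_0)$ with $0<\diam J<\delta$ satisfies
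\begin{equation}
\diam f^n(J)\ge\delta\quad\text{for some } 0\le n\le C_0\ln(1/\diam J).
\label{eq:ES}
\end{equation}
\end{definition}

The one-dimensional version of \eqref{eq:ES} is exponential shrinking of components. For topologically exact, non-degenerate smooth interval maps it is equivalent to a positive lower bound on the exponents of periodic orbits, and to the existence of an exponentially mixing absolutely continuous invariant measure \cite{RL}.

The region $\cR$ of \cite{BYG,GS} is defined by $\delta_L,\delta_R>0$, $\tau_L>\delta_L+1$, $\tau_R<-\delta_R-1$, and $\delta_R>(\tau_R+\delta_L+\delta_R-(1+\tau_R)\lambda)\lambda$, where $\lambda$ is the larger eigenvalue of $A_L$. Let $X$ be the fixed point of \eqref{eq:bcnf} in $z_1>0$.

\begin{proposition}
\label{pr:bcnf}
At every point of $\cR$ with $\delta_L,\delta_R<1$, $W^u(X)$ is exponentially sensitive.
\end{proposition}

\subsubsection*{Periodic windows}

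A {\em window} for $p_0$ is an open interval of parameters on which the continuation of $W^u(p_0)$ meets the basin of a sink. A short arc in such a basin never grows. So in a window \eqref{eq:ES} fails: the sink does not merely coexist with the chaos.

\begin{theorem}
\label{th:henon}
Fix $0<|b|<1$. Suppose $H_{a_0,b}$ has a saddle $p_0$ whose unstable manifold is exponentially sensitive. Then every neighbourhood of $a_0$ contains a value of $a$ with a homoclinic tangency, and a window for $p_0$. Consequently the set of $a$ for which $H_{a,b}$ has an exponentially sensitive unstable manifold is meagre.
\end{theorem}

\begin{theorem}
\label{th:smooth}
Let $f$ be a real-analytic embedding of a closed disc into its interior, with $|\det\rD f|<1$, and suppose $W^u(p_0)$ is exponentially sensitive. Then there is a real entire map $E$ such that in the family $f+tE$ homoclinic tangencies and windows for $p_0$ accumulate at $t=0$. Consequently, for $1\le k\le\infty$, area-contracting embeddings of the disc into its interior that have no exponentially sensitive unstable manifold are $C^k$-dense among all such embeddings.
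\end{theorem}

\subsubsection*{Notation and hyperbolic theory}

In \S\ref{sec:orbits}--\S\ref{sec:move}, $f_t:U\to U$ is a real-analytic family of injective maps with $0<|\det\rD f_t|<1$, and $W^u(p_0)$ is exponentially sensitive for $f=f_0$. Fix a compact convex neighbourhood $Q\subset U$ of $\Lambda$, and $\theta<1$ with $|\det\rD f|\le\theta$ on $Q$. Fix $L>2$ and $0<\eta<\delta/2$ such that $f$ is $L$-bi-Lipschitz on $Q$, and $f^{\pm1}$ extend to holomorphic $L$-Lipschitz maps on the complex $2\eta$-balls centred in $Q$ and $f(Q)$ respectively. We write $A\lesssim B$ if $A/B$ is bounded, and $A\approx B$ if $B/A$ is also bounded. For $S\subset\mathbb{R}$ we write $|S|=\diam S$. Let $\Sigma=\{0,1\}^{\mathbb{N}}$, and let $[w]$ be the set of sequences that begin with the word $w$.

We use the $\lambda$-lemma, the closing lemma, and the following standard facts about a compact hyperbolic set of saddle type, for small $t$ \cite{HP,PT}.
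\begin{enumerate}
\item[(H1)] Near the set there is a locally $f_t$-invariant, uniformly contracted foliation whose tangent field is $C^1$ and varies continuously with $t$. If a forward orbit stays near the set, its leaf is its local stable manifold, an analytic curve. The same holds for $f_t^{-1}$. (Local maximality is not needed, because the graph transform for line fields can be cut off outside a neighbourhood.)
\item[(H2)] An analytic arc tangent to the unstable cones is uniformly expanded, with bounded distortion, while it stays near the set. Pieces of its images that have a fixed small length, affinely reparametrised, extend to a uniformly bounded family of holomorphic discs. These pieces and their preimages continue to small $t$, uniformly in the number of iterations.
\item[(H3)] Suppose the set is a {\em horseshoe}, by which we mean the orbit of a two-symbol horseshoe of an iterate of $f$. Then its local unstable leaves are labelled by a Cantor set $\pi_t(\Sigma)\subset\mathbb{R}$ generated by two $C^{1+\alpha}$ contractions, and
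\[
|\pi_t[ww']|\approx|\pi_t[w]|\,|\pi_t[w']|,\qquad \ln|\pi_t[w]|={\rm len}(w)\,\chi_w(t)+O(1).
\]
Here $\chi_w$ is a fixed multiple of the stable exponent of the saddle coded by $w$. The $\chi_w$ are holomorphic and uniformly bounded on a fixed complex disc about $t=0$.
\end{enumerate}

\section{Uniformly expanding orbits}
\label{sec:orbits}

Here we turn \eqref{eq:ES} into control of derivatives. Let $\cG$ be the set of holomorphic maps $G$ from the unit disc to $\mathbb{C}^2$ such that $|G-G(0)|\le\eta$, $G((-1,1))\subset\Lambda$, and \eqref{eq:ES} holds for every $J=f^j(G(I))$ of diameter in $(0,\delta)$, where $j\ge0$ and $I$ is a compact interval. By Montel's theorem $\cG$ is compact. Fix an integer $N_0>2C_0\ln2$ and let
\[
\cF=\Big\{G\in\cG\;\Big|\;\max_{|x|\le1/2}|G(x)-G(0)|\ge\eta L^{-N_0}\Big\},
\]
where $x$ is complex. This set is compact and contains no constant map.

\begin{lemma}
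\label{le:large}
If $G\in\cG$ and $G'(0)\ne0$, then $x\mapsto f^{kN_0}(G(2^{-k}x))$ belongs to $\cF$ for some $0\le k\lesssim1+\ln(1/|G'(0)|)$.
\end{lemma}

\begin{proof}
If $G\in\cG\setminus\cF$, then $f^j(G(\cdot/2))\in\cG$ for $j\le N_0$. So if the conclusion fails for $0,\ldots,k-1$, the first $kN_0$ images of $G([0,2^{-k-1}])$ have diameter at most $2\eta<\delta$. This arc has diameter $\gtrsim2^{-k}|G'(0)|^2$ because $G''$ is bounded. Thus \eqref{eq:ES} gives $kN_0\le C_0(k\ln2+2\ln(1/|G'(0)|)+O(1))$.
\end{proof}

Given $\kappa>0$ and $\lambda>1$, the corresponding {\em expanding set} $\cH$ consists of the pairs $(z,v)$, with $z\in\Lambda$ and $v$ a direction, for which
\[
\|\rD f^{n+m}(z)v\|\ge\kappa\lambda^m\|\rD f^n(z)v\|\quad\text{for all }m,n\ge0.
\]
It is compact and forward invariant. Since $f$ contracts area, its maximal invariant subset projects to a hyperbolic set $K(\cH)$, which the orbits of $\cH$ approach uniformly. By pulling back the foliation of (H1) a bounded number of times, we see that each such $z$ has a stable manifold of uniform size, uniformly transverse to $v$.

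For $g:\Sigma\to\mathbb{R}$ let $I_w$ be the convex hull of $g([w])$. We call $g$ a {\em $\beta$-Cantor map} if, for all $w$, the intervals $I_{w0}$ and $I_{w1}$ and the gap between them each have length at least $\beta|I_w|>0$. The next proof is a version of Schmidt's game \cite{Sc}.

\begin{lemma}
\label{le:steer}
For each $\beta>0$ there exists $\ell_0$ with the following property. Given $N$ and $\ee>0$ there is an expanding set $\cH$ such that if $G\in\cG$, $\xi\in\Sigma$, and $g$ is a $\beta$-Cantor map with hull $I\subseteq[-\frac12,\frac12]$, where $|I|\ge\ee$ and $|G'|\ge\ee$ on $I$, then uncountably many $\omega\in\Sigma$ satisfy:
\begin{enumerate}
\item[(i)] $(G(x),G'(x))\in\cH$ at $x=g(\omega)$, and
\item[(ii)] $\omega$ is {\em $N$-rich in $\xi$}: it is a concatenation of initial words of $\xi$ of length at least $N$, each followed by $\ell_0$ further symbols.
\end{enumerate}
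If $G\in\cF$, then (i) holds without the hypothesis on $G'$, at points where $|G'|$ is bounded below in terms of $\beta$ and $\ee$.
\end{lemma}

\begin{proof}
By compactness the derivatives of members of $\cF$ have at most some number $Z$ of zeros in $[-\frac12,\frac12]$. Choose $\ell_0$ with $2^{\ell_0}\ge Z+2$. By compactness again, among any $2^{\ell_0}$ subintervals with a given separation there are two on which $|G'|$ is bounded below, uniformly for $G\in\cF$. This also reduces the last sentence of the lemma to the rest.

Let $x_0=g(\xi)$ and $\rho_0=\beta^N\ee/8$. Lemma \ref{le:large}, applied to $G(x_0+\rho_0\,\cdot)\in\cG$, gives a bounded $m$ and $\rho\le\rho_0$ with $G_1=f^m(G(x_0+\rho\,\cdot))\in\cF$. Let $w$ be the shortest initial word of $\xi$ with $I_w\subseteq x_0+\rho[-\frac12,\frac12]$. Then ${\rm len}(w)\ge N$ and $|I_w|\ge\beta\rho/2$. So there are two words $w'$ of length $\ell_0$ for which $G_1$ and $g_1=(g(ww'\,\cdot)-x_0)/\rho$ satisfy the hypotheses, with $\ee$ now depending only on $\beta$.

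Repeating this defines uncountably many $\omega$ satisfying (ii). After $k$ rounds, with total time $n_k$ and scales $\rho_1,\ldots,\rho_k\le\frac18$, we have $|(f^{n_k}\circ G)'(g(\omega))|\approx(\rho_1\cdots\rho_k)^{-1}$. Since $n_{k+1}-n_k$ is bounded, (i) follows.
\end{proof}

Write $q\to q'$ if $W^u(q)$ meets $W^s(q')$ transversally at a non-periodic point.

\begin{lemma}
\label{le:terminal}
There is a saddle $p$ with $p_0\to p\to p$ and the following property. If a non-constant $G\in\cG$ is a $C^1$-limit of arcs of $W^u(p)$, then $G$ meets $W^s(p)$ transversally at a dense set of points.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:large} and then Lemma \ref{le:steer} with the middle-third Cantor set. We obtain one expanding set $\cH_0$ such that every subarc of a non-constant $G\in\cG$ has a tangent that eventually maps into $\cH_0$. By (H2) and the closing lemma, the subarc meets $W^s(q)$ transversally for some saddle $q$ in a fixed small neighbourhood of $K(\cH_0)$. These saddles have uniform local product structure, so they form finitely many classes of homoclinically related saddles.

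If $p_0\to q$, then by the $\lambda$-lemma short arcs of $W^u(q)$ belong to $\cG$, so $q$ again leads to one of these classes. Since $\to$ is transitive, some $p$ reached from $p_0$ lies in a class that leads to no other. Then $p\to p$. If $G$ is as stated and crosses $W^s(q)$ transversally, with $q$ as above, then $p\to q$. Hence $q\to p$, and the $\lambda$-lemma finishes the proof.
\end{proof}

The lemma also holds for every saddle homoclinically related to $p$. From now on $K$ is any horseshoe homoclinically related to $p$. We replace $p$ by a saddle of $K$ whose stable and unstable leaves are both accumulated from both sides by leaves of $K$.

\section{Thin caps and polynomial curves}
\label{sec:caps}

A {\em cap} is a closed Jordan domain bounded by an arc of $W^u(p)$, its {\em base}, and another arc, its {\em cut}. A cross-cut with both ends on the base cuts off a {\em sub-cap}. In this section we find caps that stay small for a long time, and prepare to study them with polynomials. Estimates refer to sequences $n\to\infty$, and we pass to subsequences freely.

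\begin{lemma}
\label{le:caps}
For all sufficiently small $c>0$ there are a sequence $n\to\infty$ and nested caps $B=B_n$, with forward images in $Q$, such that:
\begin{enumerate}
\item[(i)] for $0\le j\le n$, $\diam f^j(B)\lesssim e^{-cj/2}$ and the base of $f^j(B)$ has diameter $\lesssim e^{-cn/4}$;
\item[(ii)] $f^n(B)$ is the first of a chain of nested caps whose diameters fall by a factor between $2$ and $10$ at each step, from at least $e^{-cn}$ to $\approx e^{-2cn}$, and whose cuts have diameter at most $\theta^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cap of diameter $r$ and area $A\ll r^2$ whose cut has diameter $\ll r$. By averaging, some translate of the square grid of mesh $r/100$ is transverse to the base, misses the cut, has no vertex in the cap, and has length $\lesssim A/r$ in the cap. It meets the cap in disjoint cross-cuts. Among the cap and the resulting sub-caps take a minimal one of diameter at least $r/10$. This consists of one piece lying in a square, with sub-caps of diameter less than $r/10$ attached. So its diameter is less than $r/2$, and its cut has length $\lesssim A/r$.

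A homoclinic point gives a cap $B_*$ with cut in $W^s(p)$, and we may assume its images lie in $Q$. The area and the cut of $f^n(B_*)$ are $\lesssim\theta^n$. By \eqref{eq:ES} we can choose a large $n_0$ with $\diam f^{n_0}(B_*)\ge\delta$. Now repeat the following. At time $n_k$, cut the cap down until its diameter first falls below $e^{-2cn_k}$. Then iterate until the first time $n_{k+1}$ at which its diameter is at least $e^{-cn_k}$.

By \eqref{eq:ES}, $n_{k+1}-n_k\le2cC_0n_k+O(1)\le n_k$. So at time $n_{k+1}$ the cut has diameter at most $\theta^{n_k}e^{O(cn_k)}\le\theta^{n_{k+1}/2}$, and the process continues. Let $n=n_{k+1}$ and let $B$ be the current cap pulled back to time $0$. We have (ii) and the first part of (i). For $n_0\le j\le n$, \eqref{eq:ES} bounds the diameter of the base of $f^j(B)$ by $e^{-(n-j)/C_0}$. This gives the second part.
\end{proof}

The next lemma uses Taylor approximation in the manner of Yomdin \cite{Yo}.

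\begin{lemma}
\label{le:taylor}
Given $\sigma,M>0$ there exists $D$ such that the following holds for large $n$. Let $z_0,\ldots,z_m\in Q$, $m\le n$, be an orbit of $F=f$ or $F=f^{-1}$. Then there are real polynomial maps $P_0,\ldots,P_m$ of degree at most $D$ such that
\[
|F^j-P_j|+\|\rD F^j-\rD P_j\|\le e^{-Mn},\qquad j\le m,
\]
at every $z\in\mathbb{C}^2$ with $\max_j|F^j(z)-z_j|\le e^{-\sigma n}$ or $\max_j|P_j(z)-z_j|\le e^{-\sigma n}$.
\end{lemma}

\begin{proof}
Split the orbit into a bounded number of blocks of length at most $\sigma n/(4\ln L)$. Each block, or initial part of a block, is holomorphic and bounded on a ball of radius $\eta e^{-\sigma n/4}$. On the concentric ball of radius $2e^{-\sigma n}$ its Taylor polynomial of degree $k$ has $C^1$-error at most $e^{-k\sigma n/3}$. Let $P_j$ be the composition of these polynomials. Errors are amplified by at most $e^{O(n)}$, with a constant independent of $k$. So for large $k$ the result follows by induction on the blocks, under either hypothesis.
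\end{proof}

We use two facts about polynomials of bounded degree. First, a bound on a real interval gives a comparable bound on any concentric complex disc of comparable size. Second, consider an annulus centred at $0$ whose radii have ratio $R\to\infty$, and boundedly many exceptional radii. We can {\em trim} it to an annulus of ratio at least $R^\alpha$ whose distance from these radii and from the old boundary, on a logarithmic scale, tends to infinity. Here $\alpha>0$ depends only on the number of radii. After trimming, a given non-zero polynomial is asymptotic to one of its terms.

The following lemma says that near the tip of a thin hairpin every polynomial is almost constant across the hairpin. It is essential that the exponents do not depend on the degree of $h$. The proof uses the approximate roots of Abhyankar and Moh \cite{AM}.

\begin{lemma}
\label{le:hairpin}
For each $D_0$ there exists $\alpha>0$ with the following property. Let $\gamma=\gamma_n$ be real polynomial plane curves of degree at most $D_0$, injective on $[-r_+,r_+]$, with $\gamma(0)=0$, and let $r_+/r_-\to\infty$. Then there are orthonormal coordinates $(u,v)$, an integer $1\le d\le D_0$, and $[\rho_-,\rho_+]\subset[r_-,r_+]$ with $\rho_+/\rho_-\ge(r_+/r_-)^\alpha$, such that along $\gamma$
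\[
u(s)=As^d(1+o(1)),\quad v(s)=o(u(s)),\qquad \rho_-\le|s|\le\rho_+,
\]
where $A=A_n>0$. Suppose $d$ is even. For $s\in[\rho_-,\rho_+]$ let $S(s)$ be the vertical chord from $\gamma(s)$ to $\gamma(s')$, where $s'/s\to-1$, and let $\Delta(s)=v(s')-v(s)$. Then:
\begin{enumerate}
\item[(i)] $\Delta(s)\approx V(s)$ for some monomial $V(s)=V_ns^\mu$ with $\mu$ fixed;
\item[(ii)] for real polynomials $h=h_n$ of any bounded degree, and $r,r'\in[\rho_-,\rho_+]$ with $r'/r\to0$,
\[
\osc_{S(r')}h\lesssim(r'/r)^{1/d}\sup_{r/2\le s\le r}\;\sup_{S(s)}|h|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Trim so that one term of $\gamma$ dominates, and take the $u$-axis along its coefficient. By Rouch\'e's theorem, for $|u|\le2A\rho_+^d$ the equation $u(s)=u$ has exactly $d$ solutions $s_i=O(\rho_+)$. So $P(u,x)=\prod_i(x-v(s_i))$ is monic in $x$ and holomorphic in $u$ on this whole disc. On the annulus we use the coordinate $z=(u/A)^{1/d}=s(1+o(1))$. The roots of $P$ are then $v(\zeta z)$, where $\zeta^d=1$.

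Let $\Delta_\zeta(z)=v(\zeta z)-v(z)$, so $\Delta=\Delta_{-1}$. This is a root of the product of $x-v(s)+v(s')$ over all pairs of complex solutions of $u(s)=u(s')=u$. The coefficients of that product are polynomials in $u$ of bounded degree, and we trim so that they are asymptotically monomials. At a non-zero root two terms are comparable. So if $\Delta_\zeta\not\equiv0$, then $|\Delta_\zeta|$ is everywhere comparable to one of boundedly many monomials in $|z|$. By continuity $\ln|\Delta_\zeta|$ has bounded oscillation on circles. It is harmonic, so its circular mean is affine in $\ln|z|$. Thus $|\Delta_\zeta|$ is comparable to a single monomial, which proves (i).

Trim once more so that each $|\Delta_\zeta/\Delta|$ is either bounded or tends uniformly to infinity. The $\zeta$ for which it is bounded form a group, of order $k\ge2$ say. So on $|z|=r$ the roots of $P$ form $d/k$ clusters of diameter $\approx|\Delta|$, at mutual distances $\gg|\Delta|$. Choose a root $x_i$ in each cluster, with $x_1=v(z)$, and let $R_0(x)=\prod_i(x-x_i)$. All the numbers $|\Delta R_0'(x_i)|$ are comparable to one quantity $\Theta(r)$. We claim that
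\begin{equation}
\Theta(r')\lesssim(r'/r)\,\Theta(r).
\label{eq:Theta}
\end{equation}

Let $R(u,x)$ be the polynomial part of $P^{1/k}$ at $x=\infty$. Its coefficients are polynomials in those of $P$, so $R\circ\gamma$ is holomorphic on the whole disc enclosed by $|z|=r$. Outside circles about the $x_i$ whose radius is a large constant times $|\Delta|$, the function $P^{1/k}$ is single-valued and $|P^{1/k}|\lesssim|R_0|$. Integrating $P^{1/k}/(x-x_i)$ around these circles gives $|R(u,x_i)|\lesssim\Theta(r)$. Since $R-R_0$ has degree less than $d/k$, Lagrange interpolation gives, on the first cluster,
\[
R(u,x)=R(u,x_1)+R_0'(x_1)(x-x_1)+o(\Theta(r)).
\]
Hence on $|z|=r$ we have $|R\circ\gamma|\lesssim\Theta(r)$, while the values of $R\circ\gamma$ at $\pm z$ differ by $\approx\Theta(r)$. Use the first fact at $r$, the second at $r'$, and the Schwarz lemma. This gives \eqref{eq:Theta}.

Now scale $h$ so that the supremum in (ii) is $1$. Then $|\partial_v^jh(\gamma(s))|\,|\Delta(r)|^j\lesssim1$ for $s\in[r/2,r]$, and hence for all complex $|s|\le2r$. So if $|u|=u(r)$, then $|h(u,x)|\lesssim1$ whenever $x$ is within $|\Delta(r)|$ of a root of $P$. For all other $x$ we have $|P(u,x)|>\ee\Theta(r)^k$, with $\ee>0$ fixed. For each constant $y$, the maximum of $|h(u,x)|$ over the solutions of $P(u,x)=y$ is subharmonic in $u$. Therefore
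\begin{equation}
|h|\lesssim1\quad\text{on}\quad\{|u|\le u(r),\ |P|\le\ee\Theta(r)^k\}.
\label{eq:hull}
\end{equation}
If $u=u(r')$ and $|x-v(r')|\le T|\Delta(r')|$, with $T\ge1$, then $|P|\lesssim T^d\Theta(r')^k$. By \eqref{eq:Theta}, the set in \eqref{eq:hull} contains this disc for some $T\approx(r/r')^{1/d}$. Cauchy's estimate on the disc gives (ii).
\end{proof}

\section{The existence of folds}
\label{sec:folds}

A {\em fold} over $z$ is an isolated point of contact at which a leaf of $W^u(K)$ touches the stable manifold of $z$ without crossing it. As in Newhouse's work \cite{Ne}, we find folds by intersecting two Cantor sets. The difficulty is to show that they are linked with bounded distortion.

\begin{proposition}
\label{pr:folds}
There are an expanding set $\cH_1$ and an arc $\Gamma\subset W^u(p)$ such that, for uncountably many $z\in\Gamma$, the tangent to $\Gamma$ at $z$ belongs to $\cH_1$ and there is a fold over $z$.
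\end{proposition}

\begin{proof}
Fix a small $c>0$ and take the caps of Lemma \ref{le:caps}.

{\em Step 1: a hairpin.}
Take a fixed regular analytic parametrisation of the original base, and translate the parameter $s$ so that $0$ belongs to the last base of the chain. Let $\gamma$ be its composition with $f^n$. The {\em radius} of a cap in the chain is the maximum of $|s|$ on its base. Let $r_+$ and $r_-$ be the first and last radii.

By Lemma \ref{le:taylor}, with $\sigma=c/5$, $\gamma$ is within $e^{-Mn}$ in $C^1$ of a polynomial curve of degree $D_0=D_0(c,M)$. This holds first on the base, and then, by the second hypothesis of that lemma, on the complex disc $|s|\le2r_+$. All lengths below are at least $e^{-O(n)}$, with a constant independent of $M$, because $f^n$ is $L^n$-bi-Lipschitz. We fix $M$ so large that the errors are negligible, and we do not distinguish the two curves. In particular the polynomial curve is injective on $[-r_+,r_+]$.

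Since the degree is bounded, successive radii are comparable and $r_+/r_-\gtrsim e^{cn/D_0}$. Apply Lemma \ref{le:hairpin} with origin $\gamma(0)$, and take a cap in the chain whose radius is comparable to, and at most, $\rho_+$. Its cut is much shorter than its diameter, so $d$ is even and the ends of its base are asymptotically opposite. After reducing $\rho_+$ by a bounded factor, each chord $S(s)$ therefore cuts off a sub-cap $B(s)$ of $f^n(B)$. The area is $\lesssim\theta^n$, so
\begin{equation}
|V(s)|\lesssim\theta^ne^{2cn}.
\label{eq:thin}
\end{equation}

{\em Step 2: a cap that is small at all times.}
Let $\rho=\sqrt{\rho_-\rho_+}$ and choose $\alpha_1\in(0,c/5)$ with $(\rho/\rho_+)^{1/d}\le e^{-2\alpha_1n}$. Then let $j_0=\lfloor\alpha_1n/(2\ln L)\rfloor$. By Lemma \ref{le:caps}(i), the sets $f^j(B)$ with $j_0\le j\le n$ are exponentially small in $n$. So on $f^n(B)$ the map $f^{j_0-n}$ is, up to a negligible error, a polynomial map of bounded degree. This degree may be much larger than $D_0$, but Lemma \ref{le:hairpin}(ii) still applies to its components. It shows that $f^{j_0-n}(S(\rho))$ has diameter $\lesssim e^{-2\alpha_1n}$. The base is also small, so $\diam f^{j_0-n}(B(\rho))\le e^{-\alpha_1n}$. The earlier images have diameter at most $L^{j_0}e^{-\alpha_1n}\le e^{-\alpha_1n/2}$.

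Thus Lemma \ref{le:taylor} applies to $f^{-n}$ on $B(\rho)$, and the caps $f^{-n}(B(\rho))$ shrink to a point of $W^u(p)$.

{\em Step 3: heights.}
Near that point take analytic coordinates $(x,y)$ in which the base is $y=0$. Let $E(s,\tau)=\gamma(s)+(0,\tau V(s))$. Up to a negligible error, $y\circ f^{-n}\circ E=\sum_jh_j(s)V(s)^j\tau^j$ for boundedly many polynomials $h_j$ of bounded degree. Trim $[\rho_-,\rho]$ so that one power of $s$ dominates. Then, on the chords,
\begin{equation}
y\circ f^{-n}\circ E=A's^m\big(Y(\tau)+o(1)\big)
\label{eq:height}
\end{equation}
in $C^1$ with respect to $(\ln s,\tau)$, where $A'=A'_n$ and $Y\not\equiv0$ is a fixed polynomial.

The cap $f^{-n}(B(s))$ contains a disc of radius $e^{-O(n)}$, and $|y|$ is largest on its cut, so $A's^m$ is not negligible. Since $y$ vanishes at both ends of the cut, $Y$ vanishes at $0$ and at the limit of $\Delta/V$. Between these it has a strict local extremum $\tau_0$ with $Y(\tau_0)\ne0$. Lemma \ref{le:hairpin}(ii) shows that $m>0$.

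By (H1), pushed forward a fixed number of times, there is a $C^1$ function $\psi(x,y)$ whose level sets over the Cantor set $\pi_0(\Sigma)$ are arcs of leaves of $W^u(K)$. Shift the labels so that $\psi=0$ on the base. We have $\psi_y\ne0$ and $\psi_x=O(y)$. Also $x\circ f^{-n}\circ E$ has oscillation $o(1)$, and has the same polynomial form as above, so its derivatives in $(\ln s,\tau)$ are $o(1)$. Hence $\hat\psi=\psi\circ f^{-n}\circ E$ also satisfies \eqref{eq:height}, with $A'$ multiplied by a constant.

As $s$ ranges over the middle of the trimmed interval, the extreme value of $\hat\psi(s,\cdot)$ near $\tau_0$ is small and varies continuously by an unbounded factor. The set $\pi_0(\Sigma)$ accumulates geometrically on $0$ from both sides. So we can choose $s_*$ for which this extreme value $y_*$ belongs to $\pi_0(\Sigma)$.

{\em Step 4: replacing chords by stable manifolds.}
The map $x\mapsto\gamma(s_*+s_*x/n)$ belongs to $\cG$, and its derivative at $0$ has norm at least $e^{-3cn}$. Lemma \ref{le:large} gives $k=O(cn)$ and $\rho'\le s_*/n$ such that $G(x)=f^k(\gamma(s_*+\rho'x))$ belongs to $\cF$. Since $c$ is small, \eqref{eq:thin} gives
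\begin{equation}
f^k(E(s_*+\rho'x,\tau))=G(x)+o(1)\quad\text{in }C^2.
\label{eq:flat}
\end{equation}

Let $\cH_1$ come from the last sentence of Lemma \ref{le:steer}, with small $\beta$ and $\ee$ depending only on $K$. Let $T$ be the set of $x\in[-\frac12,\frac12]$ where the tangent to $G$ is in $\cH_1$ and $|G'|$ satisfies the lower bound of that lemma. It is non-empty. The corresponding stable manifolds are tangent to a fixed $C^1$ line field, uniformly transverse to $G'$. By \eqref{eq:flat}, in the coordinates $(x,\tau)$ they solve a differential equation for $dx/d\tau$ whose right-hand side is $o(1)$ in $C^1$. So they are graphs $X_x(\tau)$, $x\in T$, with
\[
X_x=x+o(1),\qquad X_x-X_{x'}=(1+o(1))(x-x').
\]

Let $H(x)$ be the extreme value of $\hat\psi$ on this graph near $\tau_0$. It is attained at $\tau=\tau_0+o(1)$. There $\partial_x\hat\psi=(1+o(1))A_*$, where $A_*=A'ms_*^{m-1}\rho'Y(\tau_0)\ne0$. Comparing two graphs at each of their extreme points shows that all difference quotients of $H$ equal $(1+o(1))A_*$. Also $H(x)=y_*+A_*(x+o(1))$. Extend $H$ piecewise-linearly to $[-\frac12,\frac12]$, keeping both properties.

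Choose a word $w$ with $y_*\in\pi_0[w]$ and $|A_*|\lesssim|\pi_0[w]|\le|A_*|/4$. Then $H^{-1}(\pi_0(w\,\cdot))$ is a $\beta$-Cantor map whose hull has length at least $\ee$. Fix a large $n$. By Lemma \ref{le:steer}, $H(x)\in\pi_0(\Sigma)$ for uncountably many $x\in T$. For each of these, the stable manifold of $G(x)$ touches a leaf of $W^u(K)$ from one side. Both curves are analytic, and by \eqref{eq:ES} they share no arc. So the contact is isolated.
\end{proof}

\section{Crossings and sinks}
\label{sec:sinks}

A {\em crossing} consists of arcs $\upsilon_t\subset W^u(p)$ and $\sigma_t\subset W^s(p)$, varying continuously over a compact interval of $t$, with the following properties. The arc $\sigma_t$ divides a region containing $\upsilon_t$ into two sides. The ends of $\upsilon_t$ are always on the negative side. At one end of the interval $\upsilon_t$ lies on the negative side, and at the other it meets the positive side. That such a motion creates sinks is classical \cite{Ne,Ro}, and their basins are studied in \cite{TS}. We give a proof because our tangencies may be degenerate.

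First note that if an analytic arc is not contained in $W^s(p)$, then the arcs of $W^s(p)$ that accumulate on a given arc $\sigma\subset W^s(p)$ through $K$ eventually meet it only transversally. Indeed, at distance $d$ from $\sigma$ their slope relative to $\sigma$ is $O(d)$, by (H1), whereas the slope of the analytic arc is $\gg d$.

\begin{lemma}
\label{le:sink}
A crossing at sufficiently small values of $t$ contains a homoclinic tangency and a window for $p_0$.
\end{lemma}

\begin{proof}
By the remark above we may assume the intersections at the end of the interval are transverse. Let $\Phi(x,t)$ be a defining function of $\sigma_t$ evaluated along $\upsilon_t$. It is negative on three sides of the $(x,t)$-rectangle. On the fourth side $(\Phi,\Phi_x)$ turns once about the origin, always in the same sense, for each interval on which $\Phi>0$. So $(\Phi,\Phi_x)$ has non-zero degree. Its zeros are homoclinic tangencies.

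Take coordinates at a point of $p$ in which the local unstable and stable manifolds are the $x$ and $y$-axes. By the $\lambda$-lemma, an orbit that passes from $(x_0,y_0)$ to $(x,y)$ in $k$ periods satisfies $x_0=\xi_k(x,y_0)$ and $y=\eta_k(x,y_0)$, where $\xi_k,\eta_k\to0$ in $C^1$. Let $(g_1,g_2)$ be the iterate that carries the tangencies from the $x$-axis to the $y$-axis. Near the tangencies $g_1(x,0)$ is a non-vanishing multiple of $\Phi$, so we may use it in place of $\Phi$.

Solve $y_0=g_2(x,\eta_k)$ for $y_0$. Fixed points of the return map are then the zeros of $\Phi_k=g_1(x,\eta_k)-\xi_k$. The derivative of the passage, multiplied by $\partial_x\xi_k$, tends to ${\rm diag}(1,0)$. So the trace $T_k$ of the derivative of the return map satisfies $(\Phi_k,T_k\,\partial_x\xi_k)\to(\Phi,\Phi_x)$ uniformly. For large $k$ there is therefore a fixed point with zero trace. Since area is contracted, it is a sink.

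This sink has a point inside a rectangle about $p$ bounded by arcs of $W^s(p)$ and $W^u(p)$. Let $O$ be the component of the basin containing that point, and $m$ the period. If $O$ missed $W^u(p)$ it would lie in the rectangle. Since $f_t^m(\partial O)$ misses the basin, we would have $f_t^m(O)=O$, contrary to area contraction. So $W^u(p)$ meets the basin, and so does $W^u(p_0)$ because $p_0\to p$. This is an open condition on $t$.
\end{proof}

\section{Consequences of having no crossings}
\label{sec:move}

\begin{proposition}
\label{pr:moduli}
Suppose some neighbourhood of $t=0$ contains no crossing. Then either
\begin{enumerate}
\item[(i)] $\chi^s(q)/\chi^s(q')$ is independent of $t$ for all saddles $q,q'$ in $K$, or
\item[(ii)] $\chi^s(q)/\chi^u(q')$ is independent of $t$ for some saddles $q,q'$ of $f_0$.
\end{enumerate}
\end{proposition}

The ratio in (ii) is Palis's modulus \cite{Pa}. The idea is that the tips of the folded leaves form a copy of $\pi_t(\Sigma)$, as in the model of \cite{BM}. Iteration magnifies pieces of this copy, and two of the magnified pieces must be almost translates of one another. We can measure their offset against cylinders with different stable exponents. If there are no crossings, these measurements must agree for all $t$.

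For the rest of this section we suppose that there are no crossings near $t=0$, and that (i) and (ii) both fail.

\begin{lemma}
\label{le:rich}
There exist a word $e_*$ and $N$ such that the following holds for each small $t\ne0$. If $w$ and $w'$ are initial words of sequences that are $N$-rich in $0^\infty$ and $e_*^\infty$ respectively, and $|\pi_0[w]|\approx|\pi_0[w']|\to0$, then $|\pi_t[w']|/|\pi_t[w]|$ tends to $0$ or $\infty$.
\end{lemma}

\begin{proof}
Let $F_w(t)=\chi_w(t)-\chi_w(0)\chi_0(t)/\chi_0(0)$. As (i) fails, some $F_w\not\equiv0$. Choose $e_*$ so that $F_{e_*}$ has the least order of vanishing $k$ at $t=0$. By (H3), as $N$ and the lengths tend to infinity, $F_w\to0$ and $F_{w'}\to F_{e_*}$ for real $t$. By Vitali's theorem this also holds on a complex disc. By the Schwarz lemma both errors are $o(1)|t|^k$. The logarithm of the ratio is ${\rm len}(w')F_{w'}(t)-{\rm len}(w)F_w(t)+O(1)$, and the two lengths are comparable. So a large $N$ suffices.
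\end{proof}

Parametrise the arc $\Gamma$ of Proposition \ref{pr:folds} by $x$. After replacing it by a piece of a forward image, uncountably many of its fold orbits stay well inside a small neighbourhood $U_1$ of $K(\cH_1)$, and $\Gamma$ is tangent to the unstable cones. By (H2) and Lemma \ref{le:steer}, there are $\ee_1>0$ and an expanding set $\cH_2\supseteq\cH_1$ with the following property.
\begin{enumerate}
\item[(S)] Let $g$ be a $\beta$-Cantor map with short hull $I$, and let $x\in I$ and $\xi\in\Sigma$. Suppose $f^j(\Gamma(x))$ stays in $U_1$ until $|I|\,|(f^j\circ\Gamma)'(x)|$ reaches $\ee_1$. Then the tangent to $\Gamma$ at $g(\omega)$ is in $\cH_2$ for some $\omega$ that is $N$-rich in $\xi$.
\end{enumerate}
Take the foliation (H1) for $K(\cH_2)$, on a neighbourhood of the closure of a small neighbourhood $U_3$. Choose a neighbourhood $U_2$ of $K(\cH_2)$ with closure inside $U_3$, and $\ee_2>0$ much smaller than the distance between their boundaries. Iterating further, we may assume the fold orbits stay well inside $U_2$ and that the folds are joined to $\Gamma$ by short leaves.

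Let $\upsilon_{y,t}(s)$ parametrise the unstable foliation of $K$ near a fold, where $y$ is the label of the leaf. Let $\varphi_t$ be the projection to the parameter $x$ along the stable foliation. At the fold $\partial_s(\varphi_0\circ\upsilon)=0$, so $\partial_y(\varphi_0\circ\upsilon)\ne0$. Thus, reversing $x$ if necessary, the fold has a rational $(s,y)$-box on which this derivative varies by a factor less than $2$ and
\[
V_t(y)=\max_s\varphi_t(\upsilon_{y,t}(s))
\]
is attained only in the interior, and on its own leaf only at the fold. There are countably many boxes, so one of them serves uncountably many folds. We fix such a box. For labels in it let
\[
x_t(\omega)=V_t(\pi_t(\omega)),\quad z_{n,t}(\omega)=f_t^n(\Gamma(x_t(\omega))),\quad D_{n,t}(\omega)=|(f_t^n\circ\Gamma)'(x_t(\omega))|.
\]
The maps $x_0(w\,\cdot)$ are $\beta$-Cantor maps, with $\beta$ depending only on $K$.

\begin{lemma}
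\label{le:shadow}
For each $\ee>0$ there exists $t_0>0$ such that if $z_{j,0}(\omega)\in U_3$ for all $j\le n$, then $|z_{j,t}(\omega)-z_{j,0}(\omega)|\le\ee$ for all $j\le n$ and $|t|\le t_0$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider large $n$. Let $J_0$ be the interval centred at $x_0(\omega)$ whose $n^{\rm th}$ image has a fixed length much less than $\ee$. By (H2) it continues to intervals $J_t$ whose first $n$ images under $f_t$ stay within $\ee$ of the $z_{j,0}(\omega)$. We show that $x_t(\omega)\in J_t$.

By Lemma \ref{le:terminal} and compactness, finitely many arcs of $W^s(p)$ suffice to cross the $n^{\rm th}$ image transversally over the middle third of each half of $J_0$, for all $\omega$ and $n$. They persist for $|t|\le t_0$, with $t_0$ independent of $\omega$ and $n$. Pulling back gives two arcs of $W^s(p)$, of uniform length, that cross $\Gamma$ over $J_t$. Their $n^{\rm th}$ images are exponentially short, so on each of them $\varphi_t$ varies by $o(|J_t|)$.

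Suppose $x_t(\omega)$ reaches an end of $J_t$. Then the maximum of $\varphi_t$ on the leaf $\omega$ has passed from one side of such an arc to the other, while the ends of the leaf have stayed below it. The same holds for nearby leaves, and these include leaves of $W^u(p)$. This is a crossing, a contradiction.
\end{proof}

Fix $t_0$ for some $\ee\ll\ee_2$. Call $\omega$ {\em regular} if $z_{j,0}(\omega)\in U_2$ for all $j\ge0$.

\begin{lemma}
\label{le:compare}
Let $\omega$ be regular, let $|t|\le t_0$, and write $D_{n,t}=D_{n,t}(\omega)$.
\begin{enumerate}
\item[(i)] Suppose $z_{j,0}(\omega')\in U_3$ for $j\le n'$, and $|z_{n',0}(\omega')-z_{n,0}(\omega)|\le\ee_2$. Let $d_t$ be the distance between the leaves through $z_{n',t}(\omega')$ and $z_{n,t}(\omega)$. If $d_0\approx D_{n,0}/D_{n+m,0}$, then $d_t\approx D_{n,t}/D_{n+m,t}$.
\item[(ii)] If $\omega\in[w]$ and $|x_0[w]|\approx1/D_{m,0}$, then $|x_t[w]|\approx1/D_{m,t}$.
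\end{enumerate}
\end{lemma}

\begin{proof}
At $t=0$ the distance between the leaves first reaches $\ee_2$ after $m+O(1)$ further iterations. Until then both orbits are in $U_3$. By Lemma \ref{le:shadow} the two $f_t$-orbits stay $O(\ee_2)$ apart, and at the end their leaves are $\approx\ee_2$ apart. Bounded distortion gives (i). For (ii) take $n=n'=0$, and $\omega'\in[w]$ differing from $\omega$ in the symbol after $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:moduli}]
Fix a small $t_1\ne0$. Unless stated otherwise $t\in\{0,t_1\}$. The function $V_t$ is the maximum of a compact family of $C^1$ functions, so it has one-sided derivatives, and they agree outside a countable set. Where they agree, the difference quotients of $V_t$ over all nearby pairs of points converge. As there are uncountably many folds, we can choose one, with label $\omega^0$, at which this holds for both values of $t$.

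Choose times $n_i$ with $n_{i+1}-n_i\to\infty$ along which $z_{n_i,0}(\omega^0)$ converges. Let $\phi_t$ be a $C^1$ coordinate for the leaves near the limit. Let $w_i$ be an initial word of $\omega^0$ for which $|x_0[w_i]|D_{n_i,0}(\omega^0)$ is comparable to, but much less than, $\ee_2$. Define
\[
g_{i,t}(\omega)=\phi_t(z_{n_i,t}(w_i\omega)).
\]
By Lemma \ref{le:compare}(ii), $|x_t[w_i]|D_{n_i,t}(\omega^0)\approx1$. As a function of $\pi_t(\omega)$, $g_{i,t}$ is a composition of three maps: the contraction coded by $w_i$, the map $V_t$, and an expanding branch. After rescaling, the first and third are precompact in $C^1$, and the difference quotients of the second converge to a constant. So we may assume the $g_{i,t}$ converge in the Lipschitz norm. Hence $\Delta_t=g_{i+1,t}-g_{i,t}$ satisfies, as $i\to\infty$,
\begin{equation}
\Delta_t=o(1),\qquad|\Delta_t(\omega)-\Delta_t(\omega')|\le o(1)\,|\pi_t(\omega)-\pi_t(\omega')|.
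\label{eq:translate}
\end{equation}

Write $w_{i+1}=w_ie$ and $\Delta=\Delta_0(e^\infty)$. By the closing lemma, a saddle $q$ shadows the orbit of $\omega^0$ from time $n_i$ to time $n_{i+1}$, with error $o(1)$. On leaves, the corresponding return map is strongly expanding, fixes $\phi_0(q)$, and sends $g_{i,0}(e^\infty)$ to $g_{i+1,0}(e^\infty)$. Therefore
\begin{equation}
|g_{i,0}(e^\infty)-\phi_0(q)|\le|\Delta|.
\label{eq:nearq}
\end{equation}

Suppose $\Delta=0$. Then $w_ie^\infty$ is regular and its orbit converges to $q$. By Lemma \ref{le:shadow} the orbit converges to the continuation of $q$ for every small $t$. Lemma \ref{le:compare}(ii), applied to the words $w_ie^k$, gives integers $m_k$ independent of $t$ with
\[
k\,{\rm len}(e)\,\chi_e(t)=-m_k\chi^u(q,t)+O(1).
\]
Letting $k\to\infty$ gives alternative (ii), which we excluded. So $\Delta\ne0$.

Fix a large $M$, and then take $i$ large. Let $w$ be an initial word of $e^\infty$ with $|\pi_0[w]|\approx M|\Delta|$. The orbit of $w_ie^\infty$ follows that of $\omega^0$ within $o(1)$ up to time $n_i$. By \eqref{eq:nearq} it then follows $q$ within $O(1/M)+o(1)$ until the image of $x_0[w_iw]$ has size $\approx\ee_1$. So (S) gives $\xi_1$ and $\xi_2$, $N$-rich in $0^\infty$ and $e_*^\infty$ respectively, such that the orbits of $w_iw\xi_1$ and $w_iw\xi_2$ are in $\cH_2$. These sequences are regular, because orbits of $\cH_2$ stay in $U_2$ after a bounded time, and until then they follow $\omega^0$.

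For $k=1,2$ let $v_k$ be an initial word of $\xi_k$ with $|\pi_0[v_k]|\approx1/M$. By \eqref{eq:translate},
\[
|\Delta_0(w\xi_k)|\approx|\Delta|\approx|\pi_0[wv_k]|.
\]
Apply both parts of Lemma \ref{le:compare} along the orbit of $w_iw\xi_k$, using $\omega'=w_{i+1}w\xi_k$ in (i) and the word $w_iwv_k$ in (ii). We obtain
\[
|\Delta_{t_1}(w\xi_k)|\approx|\pi_{t_1}[wv_k]|\approx|\pi_{t_1}[w]|\,|\pi_{t_1}[v_k]|,
\]
with constants independent of $M$ and $i$. By \eqref{eq:translate} the left-hand sides for $k=1,2$ differ by $o(|\pi_{t_1}[w]|)$. Hence $|\pi_{t_1}[v_1]|\approx|\pi_{t_1}[v_2]|$, uniformly in $M$. This contradicts Lemma \ref{le:rich}.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

It remains to exclude the two alternatives of Proposition \ref{pr:moduli}. For the H\'enon family we first choose $K$ suitably.

\begin{lemma}
\label{le:two}
If $\det\rD f$ is constant, then two saddles homoclinically related to $p$ have different stable exponents.
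\end{lemma}

\begin{proof}
Suppose not. Then they all have the same $\chi^u$ too. The linearising parametrisations give tangent fields $e^u$ on $W^u(p)$ and $e^s$ on $W^s(p)$ that $\rD f$ multiplies by $\pm\exp\chi^u$ and $\pm\exp\chi^s$. Normalise them so that $|\det(e^u,e^s)|=1$ on $p$. Let $z$ be a transverse homoclinic point, and consider the saddles of large period $m$ that follow its orbit once. By the trace computation in Lemma \ref{le:sink}, in $C^1$ linearising coordinates, their unstable multipliers have modulus $(|\det(e^u,e^s)(z)|+o(1))\exp(m\chi^u)$. So $|\det(e^u,e^s)|=1$ at every such $z$.

Take uncountably many folds in one box, as in \S\ref{sec:move} but with $\cH_2=\cH_1$. Since $V_0$ is strictly monotone, for any two nearby folds the unstable leaf of one crosses the stable manifold of the other. The angle tends to zero as one fold converges to the other. Approximate these curves by arcs of $W^u(p)$ and $W^s(p)$, as in Lemma \ref{le:shadow}, that meet transversally. The stable arcs cross $\Gamma$ at a definite angle, so $|e^s|\approx1$ on them, by bounded distortion. The unstable leaves cross a fixed arc of $W^s(p)$ at a definite angle, so $|e^u|\approx1$ on them. Thus $\det(e^u,e^s)$ is arbitrarily small at transverse homoclinic points, a contradiction.
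\end{proof}

\begin{proof}[Proof of Theorem \ref{th:henon}]
Let $f_t=H_{a_0+t,b}$. By Lemma \ref{le:two} we may choose $K$ to contain two saddles with different stable exponents. We continue multipliers to large $a$, an idea used in \cite{BHI}.

Complex periodic orbits satisfy $x_{j+1}=1-ax_j^2+bx_{j-1}$. For $a\ne0$ there are finitely many of each period, so their multipliers are algebraic functions of $a$. As $|a|\to\infty$ we have $x_j\to0$ and $ax_j^2\to1$, and the trace over one period is $(1+o(1))\prod_j(-2ax_j)$. Thus the two exponents are
\[
\ell+o(1)\quad\text{and}\quad\ln|b|-\ell+o(1),\qquad\text{where }\ell=\ln\big(2\sqrt{|a|}\big).
\]

Suppose two exponents have constant ratio $\nu$ on a real interval. This is a linear relation, with real coefficients, between logarithms of squared multipliers. Continue it along a path to $a=\infty$ that avoids branch points, and take real parts. We obtain $\nu=\pm1$, and $\nu=-1$ requires $\ln|b|=0$. So $\nu=1$. This excludes alternative (ii) of Proposition \ref{pr:moduli}, where the ratio is negative, and alternative (i), by the choice of $K$. Hence there are crossings arbitrarily close to $t=0$, and Lemma \ref{le:sink} applies.

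Finally, the saddles of $H_{a,b}$ form countably many continuous branches over open intervals of $a$. We have shown that on each branch exponential sensitivity holds on a nowhere dense set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $\mathcal{E}$ be the separable Banach space of maps $\sum c_{jk}x^jy^k$, $c_{jk}\in\mathbb{R}^2$, with norm $\sum(j+k)!\,|c_{jk}|$. Consider a ratio $\chi^s(q)/\chi^u(q')$, or a ratio $\chi^s(q)/\chi^s(q')$ with $q\ne q'$. Its derivative along $f+tE$ at $t=0$ is a continuous linear functional of $E$. It is non-zero, because a polynomial $E$ that vanishes on both orbits can be chosen to alter only $\chi^s(q)$. There are countably many ratios, so by Baire's theorem some $E$ lies in none of the kernels. Proposition \ref{pr:moduli} and Lemma \ref{le:sink} give the first assertion.

A non-empty $C^k$-open set of embeddings contains a polynomial map, and hence a ball of $\mathcal{E}$. Over this ball the saddles form countably many continuous branches. Meeting the basin of a sink is an open condition, so on each branch exponential sensitivity is nowhere dense. Baire's theorem completes the proof.
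\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bcnf}]
Here $f$ is \eqref{eq:bcnf}. By Lemma 3.2 of \cite{GS}, $f$ maps a triangle into its interior. The triangle excludes the other fixed point, so it contains $X$, and $W^u(X)$ is bounded. By Proposition 4.1 of \cite{GS}, $A_L$ and $A_R$ have a common invariant expanding cone. As $\delta_L,\delta_R<1$, their products are uniformly hyperbolic. So there is $\lambda>1$ such that two points of $W^u(X)$ with the same itinerary for times $|j|\le k$ are $\lesssim\lambda^{-k}$ apart.

Near any point the first $m$ preimages of the switching line form at most $2m$ rays, so at most $4m+1$ itineraries of length $m$ occur. Choose $m$ with $(4m+1)^{2/m}<\sqrt\lambda$, and $\delta'$ such that this bound holds on all subsets of $W^u(X)$ of diameter less than $\delta'$. An arc $J$ is connected, so summing over itineraries gives
\begin{equation}
\diam f^j(J)<\delta'\text{ for all }|j|\le k\quad\Longrightarrow\quad\diam J\lesssim\lambda^{-k/2}.
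\label{eq:twosided}
\end{equation}

Suppose a backward image of $J$ has diameter at least $\delta'$. The backward images shrink to $X$, so some subarc $J'$ has $\max_{j\ge0}\diam f^{-j}(J')=\delta'/2$. By \eqref{eq:twosided} the maximum occurs at a bounded value of $j$. Thus $\diam J\ge\delta$ for some fixed $\delta\in(0,\delta')$. For arcs with $\diam J<\delta$ the backward images are therefore small, and \eqref{eq:twosided} gives \eqref{eq:ES}.
\end{proof}

\section{Discussion}
\label{sec:disc}

We have shown that a single notion of chaos is robust for the border-collision normal form, Proposition \ref{pr:bcnf}, and never robust for smooth area-contracting embeddings, Theorems \ref{th:henon} and \ref{th:smooth}. The proof does not estimate the speed of any individual fold. It uses the fact that folds come in Cantor sets, and this is why it works within a one-parameter family and for every Jacobian.

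We have not proved that sinks are dense among H\'enon maps with a trapping region, and we have not decided whether $(a,b)=(1.4,0.3)$ is chaotic. Our results leave open the possibility of a parameter interval without sinks. In such an interval \eqref{eq:ES} would fail for every bounded unstable manifold at every parameter value. Weaker forms of chaos, and infinitely renormalisable maps, appear to need other ideas.

Finally, a meagre set can have positive measure, so Theorem \ref{th:henon} is consistent with \cite{BC}. We expect the attractors constructed there to satisfy \eqref{eq:ES}. We have not verified this, and no proof above depends on it.

\end{document}
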